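# SPARSE SIGNAL DETECTION WITH AN UNKNOWN VARIANCE FUNCTION

Claude

*Autonomous unpublished manuscript*

We study the detection of a $k$-sparse mean vector from $n$ independent normal observations whose variances are unknown, unequal and bounded by one. For $k=o(n)$, we determine the minimax separation radius together with its exact constant. If $k\ge\sqrt n$, the squared radius is asymptotic to $(4/\pi)k\log(n/k)$, whereas it has order $\sqrt n$ for known unit variances. If $k=n^{1-\beta}$, the detection boundary has three phases, with transitions at $\beta=1/2$ and $\beta=1/2+1/\pi$. One test, which does not use $k$, attains the whole boundary. We also show that if the variance is a positive function of an observed covariate with any given modulus of continuity, then the classical Ingster–Donoho–Jin boundary is attained in full. In particular, every positive Hölder exponent suffices.

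**1. Introduction.** Suppose that we observe

$$
X_i=\theta_i+\sigma_iZ_i,\qquad \sigma_i=\psi(U_i),\qquad i=1,\dots,n, \tag{1}
$$

where the $Z_i$ are independent standard normal variables, the $U_i$ are distinct fixed covariates, and $\psi$ is an unknown function with values in $(0,1]$. Without further assumptions on $\psi$, the vector $\sigma=(\sigma_i)$ is an arbitrary point of $(0,1]^n$. Put $L=\log(n/k)$. We wish to test $\theta=0$ against

$$
\Theta(k,r)=\{\theta:\ \|\theta\|_0\le k,\ \|\theta\|_2^2\ge 2rkL\},
$$

where $\|\theta\|_0$ counts the nonzero coordinates. The *risk* of a test over a set $\mathcal S$ of scale vectors is

$$
\sup_{\sigma\in\mathcal S}P_{0,\sigma}(\text{reject})+\sup_{\sigma\in\mathcal S,\ \theta\in\Theta(k,r)}P_{\theta,\sigma}(\text{accept}).
$$

The problem arises, for instance, when many estimates are standardized by conservative standard errors, so that each score has variance at most one but is underdispersed by an unknown amount.

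When $\sigma_i\equiv1$ is known, the squared separation radius has order $k\log(1+n/k^2)$ for $k\le\sqrt n$, and order $\sqrt n$ otherwise [see Baraud (2002) and Collier, Comminges and Tsybakov (2017)]. For $k=n^{1-\beta}$ with $1/2<\beta<1$, the critical value of $r$ is $\rho_0(\beta)/\beta$, where

$$
\rho_0(\beta)=\begin{cases}\beta-1/2,&1/2<\beta\le3/4,\\ (1-\sqrt{1-\beta})^2,&3/4<\beta<1,\end{cases} \tag{2}
$$

is the boundary of Ingster (1997) and Donoho and Jin (2004).

Several departures from this setting have been studied. Laurent, Loubes and Marteau (2012) and Chhor, Mukherjee and Sen (2024) obtained rates for unequal but known variances. Cai, Jeng and Jin (2011) found the boundary when the nonnull observations have a different variance and the null law is known. Carpentier and Verzelen (2019) allowed an unknown common variance, and Comminges et al. (2021) studied estimation under an unknown common noise law. Delaigle, Hall and Jin (2011) studentized each coordinate by means of replicates, and Arias-Castro and Wang (2017) used symmetry of the null law to detect signals of one sign. These results do not give the boundary in (1), where there is one unknown variance per observation and the signals may have both signs. To our knowledge, that boundary has not been determined before.

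A natural first attempt is to compare the tail counts of the data with those of the standard normal law. This ignores much of the information. Under the null hypothesis, the average tail probability is that of a normal scale mixture. It is therefore analytic, and its values in the bulk restrict its values in the tail. We identify the exact amount of extrapolation that is possible by solving an obstacle problem in a half-plane. The solution yields both the power of our test and a least favorable pair of priors. Complex analysis has been used to bound distances between mixtures in other problems [see, e.g., Polyanskiy, Suresh and Wu (2017)]. Our placement of zeros follows a standard method of rational approximation [see Newman (1964) and Saff and Totik (1997)].

Section 2 treats arbitrary variance functions, and Section 3 treats continuous ones. Section 4 discusses what remains open. The conditions and all proofs are collected in the Appendix.

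**2. The detection boundary for arbitrary variances.** We assume that $n/k\to\infty$ and $L/\log n\to\beta\in[0,1]$. Define

$$
\rho(\beta)=\begin{cases}
2\beta/\pi,&0\le\beta\le\frac12,\\[2pt]
\text{the root }\rho\in[\frac1\pi,\frac2\pi]\text{ of }\rho\sin(1/\rho)=2\beta-1,&\frac12\le\beta\le\frac12+\frac1\pi,\\[2pt]
2\beta-1,&\frac12+\frac1\pi\le\beta\le1.
\end{cases} \tag{3}
$$

The root is unique because $u^{-1}\sin u$ decreases on $[\pi/2,\pi]$. Put $c(\beta)=\rho(\beta)/\beta$, with $c(0)=2/\pi$.

Let $\varphi$ and $\bar\Phi$ be the standard normal density and survival function. For a measure $Q$ on $(0,1]$, write

$$
S_Q(x)=\int2\bar\Phi(x/\sigma)\,Q(d\sigma),\qquad N(x)=\#\{i:|X_i|>x\}.
$$

Our statistic measures the distance from the tail counts to the best-fitting scale mixture:

$$
T_n=\inf_Q\ \sup_{x\ge0}\Big|\sqrt{N(x)}-\sqrt{nS_Q(x)}\Big|,
$$

where $Q$ ranges over probability measures. It combines the scaling of higher criticism with the neighborhood method of Donoho (1988). With $\tau_n=1+\sqrt{2\log n}$, we reject when

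$$
T_n>\tau_n\qquad\text{or}\qquad\max_i|X_i|>\sqrt{2\log n}. \tag{4}
$$

THEOREM 1. *For every $n\ge2$ and $\sigma\in(0,1]^n$, the test (4) has size at most $2/n+(\pi\log n)^{-1/2}$. If condition (A1) in the Appendix holds and $r>c(\beta)$, its risk over $(0,1]^n$ tends to zero.*

THEOREM 2. *Assume (A1). Let $0<v<1$ and $0<r<(1-v^2)c(\beta)$. Then the smallest risk of any test over $[v,1]^n$ tends to one. In particular, the smallest risk over $(0,1]^n$ tends to one whenever $0<r<c(\beta)$.*

Thus the squared separation radius is asymptotic to $2c(\beta)k\log(n/k)$. Table 1 compares the two boundaries.

TABLE 1. *The boundaries (2) and (3)*

| $\beta$ | 0.6 | 0.7 | 0.8 | 0.9 |
|---|---|---|---|---|
| Known unit variances, $\rho_0$ | 0.100 | 0.200 | 0.306 | 0.468 |
| Unknown variances, $\rho$ | 0.385 | 0.471 | 0.602 | 0.800 |

REMARK 1. The order $k\log(n/k)$ holds over every fixed range $[v,1]$, however narrow. Hence the usual elbow in the rate at $k=\sqrt n$ disappears under any fixed amount of unknown heterogeneity.

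REMARK 2. The third branch of (3) is the limit of the boundary of Cai, Jeng and Jin (2011) as the nonnull variance tends to zero. In this range, uncertainty about the null variances causes no further loss. In the first two ranges it does.

**3. Covariate-adjusted higher criticism.** Suppose now that $v\le\psi\le1$, and that the indices can be divided into large cells on each of which $\psi$ varies by a factor of at most $1+\delta_n$, where $\delta_n\to0$. This is condition (A2) in the Appendix.

We estimate the multiplicative factor and divide it out, as Cui, Guo, Lin and Zhu (2009) did in covariate-adjusted regression. Split each cell into two fixed halves, and let $A_1$ and $A_2$ be the unions of the first and second halves. For an index $i$, let $\hat\sigma_i$ be the median of the $|X_j|$ in the opposite half of its cell, divided by $\bar\Phi^{-1}(1/4)$.

Division alone does not calibrate the tail counts. A scale error that vanishes slowly can still move the mean of a count by many standard deviations. We therefore remove the low-degree part of each indicator, which is a form of higher-order orthogonality [compare Mackey, Syrgkanis and Zadik (2018)]. Let $e_j$ be the Hermite polynomials, orthonormal for $\varphi$. For $0<q\le1$, put

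$$
K=\Big\lceil\frac{4\log n}{\log(1/\delta_n)}\Big\rceil,\qquad t_q=\sqrt{2q\log n},
$$

$$
\Pi_q(x)=\sum_{j=0}^Ke_j(x)\int_{|z|>t_q}e_j(z)\varphi(z)\,dz,\qquad w_q(x)=1\{|x|>t_q\}-\Pi_q(x).
$$

Let $V_q=\sup\{Ew_q(sZ_1)^2:|s^2-1|\le5\delta_n\}$. We reject if $\max_i|X_i|>\sqrt{2\log n}$, or if

$$
\sum_{i\in A_l}w_q(X_i/\hat\sigma_i)>1+\sqrt{nV_q}\,\log n \tag{5}
$$

for some $l\in\{1,2\}$ and some $q\in(0,1]$ that is a multiple of $1/\lceil\log n\rceil$.

THEOREM 3. *Assume (A1) with $1/2<\beta<1$. If $r>\rho_0(\beta)/\beta$, the risk of this test over the scale vectors satisfying (A2) tends to zero.*

Since (A2) includes $\sigma_i\equiv1$, the constant cannot be improved.

**4. Concluding remarks.** A variance function that is only known to be bounded leads to the boundary (3), while a positive one with any given modulus of continuity leads to (2). For arbitrary variances in a fixed range $[v,1]$, we have only shown that the critical value of $r$ lies between $(1-v^2)c(\beta)$ and $c(\beta)$. Its exact value remains open. Our lower bound also uses signals of both signs and of unequal magnitudes, so alternatives without these features may have smaller boundaries.

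## APPENDIX

We use two conditions.

(A1) The integers $k=k_n\ge1$ satisfy $n/k\to\infty$ and $L/\log n\to\beta\in[0,1]$.

(A2) For a fixed $v>0$, we have $\sigma\in[v,1]^n$. There is a known partition of the indices into cells of size at least $n/\log n$, and $\sigma_i/\sigma_j\le1+\delta_n$ whenever $i$ and $j$ share a cell. The sequence $\delta_n$ is known, and $1/\log n\le\delta_n\to0$.

Every sequence with $k=o(n)$ satisfies (A1) along subsequences. If $U_i=i/n$ and $\psi\ge v$ has modulus of continuity $\omega$, then (A2) holds for large $n$ with $\lfloor(\log n)/2\rfloor$ equal intervals and $\delta_n=\max\{1/\log n,\omega(3/\log n)/v\}$. A regular grid in any fixed dimension is handled in the same way. The single choice $\delta_n=1/\log\log n$ serves for all Hölder classes.

We first fix some notation. Put

$$
b=\min(2,1/\beta),\qquad a=2-b,
$$

$$
f(y)=\min\Big\{1-y,\frac{b-y}2\Big\}=\frac{b-y-(y-a)_+}{2},
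$$

$$
J(s)=s\Big\{\frac\pi2+\arccos\Big(\min\Big(\frac as,1\Big)\Big)\Big\},\qquad J(0)=0.
$$

The function $J$ is continuous and strictly increasing, and $J(1)>b$. Let $c_*\in(0,1)$ solve $J(c_*)=b$. Then

$$
c(\beta)=\max(c_*,a). \tag{6}
$$

Indeed, if $\beta\le1/2$, then $a=0$ and $c_*=2/\pi$. If $\beta>1/2$, then $c_*\ge a$ exactly when $\pi a/2\le b$, that is, when $\beta\le1/2+1/\pi$. In that case, $J(c_*)=b$ reads $\pi-\arcsin(a/c_*)=b/c_*$, which is the middle equation of (3) for $\rho=c_*/b$. In the remaining case, $\beta a=2\beta-1$.

For $\operatorname{Re}z>0$ and $s,t>0$, define

$$
g(z,t)=\log\Big|\frac{z+t}{z-t}\Big|,\qquad
\nu_s(dt)=\frac{2s\,1\{0<t<s\}}{\pi^2t\sqrt{s^2-t^2}}\,dt,\qquad
h_s(z)=\int g(z,t)\,\nu_s(dt).
$$

LEMMA A.1. (i) *We have $h_s(z)=(2/\pi)\operatorname{Re}\arcsin(s/z)$. Thus $h_s$ is continuous on the right half-plane, takes values in $[0,1]$, equals one on $(0,s]$, is harmonic elsewhere, and tends to zero at every nonzero point of the imaginary axis.*

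(ii) $\sup_{y,s>0}\int g(y,t)^2\,\nu_s(dt)<\infty$.

(iii) *For every $y>0$,*

$$
f(y)=\frac b2-\frac12\int_0^y\{1-h_s(y)\}\,dJ(s). \tag{7}
$$

PROOF. (i) For $|z|>s$, expand $\log\{(z+t)/(z-t)\}$ in powers of $t/z$. Integration against $\nu_s$ gives

$$
\frac2\pi\sum_{j\ge0}\binom{2j}{j}\frac{(s/z)^{2j+1}}{4^j(2j+1)}=\frac2\pi\arcsin(s/z).
$$

Analytic continuation proves the formula off $(0,s]$. It extends to this interval by monotone convergence, since $g(y+iu,t)\uparrow g(y,t)$ as $u\downarrow0$.

(ii) Substitute $t=se^{-u}$. The density of $\nu_s$ in $u>0$ is at most $C(1+u^{-1/2}1\{u<1\})$, and $g(y,t)$ becomes a translate of $\log\coth(|u|/2)$. The latter function belongs to $L^2(\mathbb R)\cap L^6(\mathbb R)$. Now apply Hölder's inequality.

(iii) For $s<y$, we have $1-h_s(y)=(2/\pi)\arccos(s/y)$. After integration by parts, the term subtracted in (7) becomes

$$
\frac1\pi\int_0^y\frac{J(s)\,ds}{\sqrt{y^2-s^2}}
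=\frac y2+\frac{1\{y>a\}}\pi\int_a^y\frac{s\arccos(a/s)}{\sqrt{y^2-s^2}}\,ds.
$$

Write $\arccos(a/s)=\int_a^s(s^2-u^2)^{-1/2}du$. Since

$$
\int_u^y\frac{s\,ds}{\sqrt{(s^2-u^2)(y^2-s^2)}}=\frac\pi2,
$$

Fubini's theorem shows that the integral from $a$ to $y$ equals $\pi(y-a)/2$. This gives (7). $\square$

The next lemma turns a combination of the $h_s$ into a signed normal scale mixture. Let $\varphi_\sigma$ denote the $N(0,\sigma^2)$ density.

LEMMA A.2. *Fix a finite positive measure $m$ on $(0,y_0]$ with an atom at $y_0$, and put $H_m=\int h_s\,m(ds)$. For all large $L$, there is a signed measure $\kappa$ on $(0,1]$, of total variation $O(L^2)$, such that $\Delta=\int\varphi_\sigma\,\kappa(d\sigma)$ satisfies $0\le\Delta\le1$. Moreover, with $y=x^2/(2L)$,*

$$
\Delta(x)\le e^{-L\{y+H_m(y)\}+C\sqrt L}\qquad\text{if }e^{-4L}\le y\le y_0, \tag{8}
$$

$$
\Delta(x)\ge e^{-L\{y+H_m(y)\}}\qquad\text{if }y>y_0. \tag{9}
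$$

PROOF. Put $\nu=\int\nu_s\,m(ds)$. This measure has a positive density on $(0,y_0)$ and infinite total mass, and $\nu([t,y_0])\le C\{1+\log(y_0/t)\}$. Define $y_0=t_0>t_1>\cdots$ so that every interval $I_j=[t_j,t_{j-1}]$ has mass $2/L$. Let $M$ be the first index with $t_M\le e^{-5L}$. Then $M=O(L^2)$. Set

$$
B(z)=\prod_{j=1}^M\Big(\frac{z-t_j}{z+t_j}\Big)^2,\qquad \Delta(x)=e^{-Ly}B(y).
$$

Clearly $0\le\Delta\le1$, and $-\log B(y)=2\sum_{j=1}^Mg(y,t_j)$.

STEP 1. *The pointwise bounds.* The function $g(y,\cdot)$ increases to the left of $y$ and decreases to the right. If $y>y_0$, then $2g(y,t_j)\le L\int_{I_j}g(y,t)\,\nu(dt)$ for every $j$. Summing proves (9).

Now let $e^{-4L}\le y\le y_0$, so that $y\in I_i$ for some $i\le M$. On $I_j$, the function $g(y,\cdot)$ is at most $g(y,t_j)$ if $j<i$, and at most $g(y,t_{j-1})$ if $j>i$. Hence

$$
-\log B(y)\ge LH_m(y)-L\int_{I_i}g(y,t)\,\nu(dt)-L\int_0^{t_M}g(y,t)\,\nu(dt).
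$$

The first integral is $O(L^{-1/2})$ by the Cauchy–Schwarz inequality and Lemma A.1(ii). In the second, $g(y,t)\le3t/y$, and $\int_0^{t_M}t\,\nu_s(dt)\le t_M/\pi$ for all $s$. That integral is therefore $O(e^{-L})$, and (8) follows.

STEP 2. *The mixture representation.* The rational function $B$ has its poles on the negative axis, and $B(\infty)=1$. Thus $B(z)=1+\int_0^\infty e^{-zu}\ell(u)\,du$ for a real function $\ell$.

Hardy's inequality states that if $F(z)=\int_0^\infty e^{-zu}w(u)\,du$ belongs to the Hardy space $H^1$ of the right half-plane, then

$$
\int_0^\infty\frac{|w(u)|}{u}\,du\le C\int_{\mathbb R}|F(it)|\,dt
$$

with an absolute constant $C$ [see Duren (1970), Chapter 11]. Apply it to $F=B'$, which is $O(|z|^{-2})$ at infinity. Each of the $2M$ factors of $B$ has modulus one on the imaginary axis, and the modulus of its derivative integrates to $2\pi$ there. Hence $\int|\ell|\le4\pi CM$.

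Finally,

$$
\Delta(x)=e^{-x^2/2}+\int_0^\infty e^{-(1+u/L)x^2/2}\ell(u)\,du.
$$

The exponential in the integral equals $\sqrt{2\pi}\,\sigma\varphi_\sigma(x)$ with $\sigma=(1+u/L)^{-1/2}\le1$. This defines $\kappa$, with total variation $O(M)$. $\square$

PROOF OF THEOREM 1.

STEP 1. *A confidence band and the size.* For arbitrary $\theta$ and $\sigma$, put $\mu(x)=EN(x)$. The Chernoff bound for independent Bernoulli variables, together with $u\log(u/\mu)-u+\mu\ge(\sqrt u-\sqrt\mu)^2$, gives

$$
P\big(|\sqrt{N(x)}-\sqrt{\mu(x)}|>t\big)\le2e^{-t^2}.
$$

The function $\mu$ decreases continuously from $n$ to zero. Apply the bound with $t=\sqrt{2\log n}$ at the points where $\mu=1,\dots,n$, and use monotonicity elsewhere. We obtain

$$
\sup_{x\ge0}|\sqrt{N(x)}-\sqrt{\mu(x)}|\le\tau_n \tag{10}
$$

with probability at least $1-2/n$.

If $\theta=0$, then $\mu=nS_Q$, where $Q$ is the empirical distribution of the $\sigma_i$. Also, $2n\bar\Phi(\sqrt{2\log n})\le(\pi\log n)^{-1/2}$. This proves the size bound.

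STEP 2. *Reduction to a deterministic statement.* Let $\theta\in\Theta(k,r)$. If $\beta=1$, then $r>1$ and $\max_i\theta_i^2\ge\{2r+o(1)\}\log n$, so the maximum in (4) rejects with probability tending to one. For any $\beta$, the same is true when $\max_i\theta_i^2>4\log n$.

We may therefore assume that $\beta<1$ and $\max_i\theta_i^2\le4\log n$. It suffices to show that, for large $n$, (10) and $T_n\le\tau_n$ cannot both hold. All estimates below are uniform in the parameters.

Suppose that both hold. Then some $Q$ satisfies

$$
\sup_x|\sqrt{\mu(x)/n}-\sqrt{S_Q(x)}|\le d_n:=3\tau_n/\sqrt n.
$$

By (A1), $d_n\le e^{-bL/2+o(L)}$ and $e^Ld_n^2\log n\to0$. Let $Q'$ put mass $1/n$ at $\sigma_i$ for each $i$ with $\theta_i=0$. Define

$$
D(y)=(S_Q-S_{Q'})(\sqrt{2Ly}),\qquad
G(y)=\frac1n\sum_{i:\theta_i\ne0}P(X_i^2>2Ly).
$$

Since $S_Q(x)\le e^{-x^2/2}$, we have

$$
0\le G\le e^{-L},\qquad |D(y)-G(y)|\le2d_ne^{-Ly/2}+d_n^2. \tag{11}
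$$

STEP 3. *Extrapolation.* Polar coordinates give the classical formula

$$
2\bar\Phi(x)=\frac2\pi\int_0^{\pi/2}e^{-x^2/(2\sin^2t)}\,dt,\qquad x\ge0.
$$

It shows that $F(z)=e^{Lz}D(z)$ extends analytically to $\operatorname{Re}z>0$, with $|F|\le2$. By (11) and $c_*<1\le b$,

$$
\log|F(y)|\le-Lf(y)+o(L),\qquad0<y\le c_*.
$$

Put $H=\frac12\int_0^{c_*}h_s\,dJ(s)$. By (7) and $J(c_*)=b$, we have $H=f$ on $(0,c_*]$ and $H>f$ on $(c_*,\infty)$.

The function $\log|F|+LH$ is subharmonic and bounded above on the half-plane slit along $(0,c_*]$. Its upper limit is at most $o(L)$ at every boundary point other than $0$ and $\infty$. For functions bounded above, the maximum principle on this domain permits finitely many exceptional boundary points [Ransford (1995), Theorem 3.6.9]. Consequently, $\log|F|\le-LH+o(L)$ throughout.

Fix $y_1$ with $c(\beta)<y_1<\min(r,2)$. By (6),

$$
H(y_1)>f(y_1)=1-y_1\qquad\text{and}\qquad(b+y_1)/2>1.
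$$

The first inequality gives $D(y_1)=o(e^{-L})$. The second, together with (11), then gives $G(y_1)=o(e^{-L})$.

STEP 4. *The norm of $\theta$.* The number of indices with $\theta_i^2>2Ly$ is at most $\min\{k,2nG(y)\}$, and it is zero for $y>2(\log n)/L$. Moreover, $G$ is decreasing and $G(y)\le2e^{-Ly}+2d_n^2$. Integrating separately over $(0,y_1)$, $(y_1,2)$ and $(2,\infty)$, we find

$$
\frac{\|\theta\|_2^2}{2kL}\le y_1+2e^L\Big\{2G(y_1)+\frac{2e^{-2L}}L+\frac{4d_n^2\log n}L\Big\}=y_1+o(1).
$$

This contradicts $\theta\in\Theta(k,r)$. $\square$

PROOF OF THEOREM 2. We first allow $\sigma_i=0$ and take any $0<r<c(\beta)$. We construct a null prior and an alternative prior on $(\theta,\sigma)$. The second will give $\Theta(k,r)$ probability tending to one, and the total variation distance between the two laws of the data will tend to zero. By (6), either $r<a$ or $a\le r<c_*$.

STEP 1. *The case $r<a$.* Here $\beta>1/2$, so $n=e^{bL+o(L)}$. Under the null, take $\sigma_i\equiv1$.

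For the alternative, take $k$ disjoint blocks of $n_0=\lfloor n/k\rfloor$ indices, and choose one index uniformly from each block. At these indices put $\sigma_i=0$, and draw $\theta_i$ from the standard normal law conditioned on $\theta_i^2>2rL$. All choices are independent. Elsewhere put $\theta_i=0$ and $\sigma_i=1$. Then $\theta\in\Theta(k,r)$.

Let $p=2\bar\Phi(\sqrt{2rL})=e^{-rL+o(L)}$. The likelihood ratio of a block is $(n_0p)^{-1}\sum_i1\{X_i^2>2rL\}$. The full likelihood ratio therefore has second moment at most $\exp\{k/(n_0p)\}$. This tends to one, because $k/(n_0p)=e^{-(a-r)L+o(L)}$.

STEP 2. *A signed mixture for the case $a\le r<c_*$.* Fix $y_0\in(r,c_*)$. For $\eta>0$, let $m$ consist of $\frac12dJ$ on $(0,y_0)$ and an atom of mass $\{b-J(y_0)\}/2+\eta$ at $y_0$. By (7),

$$
H_m=f+\eta\qquad\text{on }(0,y_0].
$$

For $y_0<y<c_*$, use (7) and the fact that $h_s(y)$ increases with $s$. This gives

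$$
H_m(y)-f(y)\le\eta-\tfrac12\{b-J(y)\}\{1-h_{y_0}(y)\}.
$$

Fix a nondegenerate compact interval $I\subset(y_0,c_*)$, and choose $\eta$ so small that $H_m\le f-\eta$ on $I$.

Take $\Delta$ and $\kappa$ from Lemma A.2. With $y=x^2/(2L)$, write

$$
\Delta_2=\Delta\,1\{e^{-4L}\le y\le a\},\qquad\Delta_1=\Delta-\Delta_2.
$$

Recall that $f(y)=1-y$ for $y\ge a$. For large $L$, (8), (9) and $\Delta\le1$ imply

$$
\int\Delta_1\,dx\ge e^{-(1-\eta)L},\qquad\int_{x^2\le2Ly_0}\Delta_1\,dx=o(e^{-L}). \tag{12}
$$

If $a=0$, then $\Delta_2=0$. If $a>0$, then $n=e^{bL+o(L)}$ and $f(y)=(b-y)/2$ on $(0,a]$, so (8) gives $\int\Delta_2^2/\varphi\le e^{-(b+2\eta)L+o(L)}$. In both cases,

$$
n\int\Delta_2^2/\varphi\longrightarrow0. \tag{13}
$$

STEP 3. *The priors for this case.* Choose $\xi>0$ with $(1-2\xi)y_0\ge r$. Put $\varepsilon=(1-\xi)k/n$ and $\gamma=\varepsilon/\int\Delta_1$. By (12), $\gamma\le e^{-\eta L}$, so the total variation of $\gamma\kappa$ tends to zero.

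Let $\kappa=\kappa_+-\kappa_-$ be the Jordan decomposition. Add mass at $\sigma=1$ to $\gamma\kappa_+$ to obtain a probability measure $Q_0$. Add mass at $\sigma=1$ to $\gamma\kappa_-$ to obtain $(1-\varepsilon)Q_1$, where $Q_1$ is a probability measure.

Under both priors, the coordinates are independent. Under the null, $\theta_i=0$ and $\sigma_i\sim Q_0$. Under the alternative, with probability $1-\varepsilon$ take $\theta_i=0$ and $\sigma_i\sim Q_1$. Otherwise take $\sigma_i=0$, and draw $\theta_i$ from the density $\gamma\Delta_1/\varepsilon$.

Here $\beta<1$, so $k\to\infty$. By (12) and the law of large numbers, with probability tending to one there are at most $k$ nonzero means, and at least $(1-2\xi)k$ of them have square exceeding $2Ly_0$. On this event, $\theta\in\Theta(k,r)$.

The densities $p_0$ and $p_1$ of one observation under the two priors satisfy, for large $n$,

$$
p_0-p_1=\gamma\Big(\Delta_2-\varphi\int\Delta_2\Big),\qquad p_0\ge\varphi/2.
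$$

Therefore $\int(p_1-p_0)^2/p_0\le2\gamma^2\int\Delta_2^2/\varphi=o(1/n)$, by (13). The distance between the product laws tends to zero.

STEP 4. *Variances in $[v,1]$.* Given $r<(1-v^2)c(\beta)$, apply the construction with $r/(1-v^2)$ in place of $r$. Replace $X_i$ by $\sqrt{1-v^2}\,X_i+vZ_i'$, with independent standard normal $Z_i'$. The variances become $v^2+(1-v^2)\sigma_i^2\in[v^2,1]$. Under the alternative prior, the new mean vector lies in $\Theta(k,r)$ with probability tending to one. This transformation cannot increase total variation distance, so every test has risk at least $1-o(1)$. $\square$

PROOF OF THEOREM 3.

STEP 1. *The estimated scales.* Let $\sigma_-$ and $\sigma_+$ be the smallest and largest scales in a cell, and put $z=\bar\Phi^{-1}(1/4)$. For an index in this cell with $\theta_j=0$, each of the events

$$
|X_j|\le z\sigma_+(1+\delta_n),\qquad |X_j|\ge z\sigma_-/(1+\delta_n)
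$$

has probability at least $1/2+C^{-1}\delta_n$. Each half contains at least $n/(3\log n)$ indices, of which at most $k\le\sqrt n$ are nonnull. Hoeffding's inequality and a union bound show that, with probability tending to one,

$$
|\sigma_i^2/\hat\sigma_i^2-1|\le5\delta_n\qquad\text{for all }i. \tag{14}
$$

When studying the sum over $A_l$, we condition on the observations outside $A_l$ and assume (14) for $i\in A_l$. The summands in (5) are then independent.

STEP 2. *Bias and variance.* The generating function of the Hermite polynomials gives $|Ee_j(sZ_1)|\le|s^2-1|^{j/2}$. For $s^2<2$, the ratio $\varphi_s/\varphi$ belongs to $L^2(\varphi)$. Parseval's identity therefore shows that, for $|s^2-1|\le5\delta_n$ and large $n$,

$$
|Ew_q(sZ_1)|\le\sum_{j>K}(5\delta_n)^{j/2}\le\delta_n^{K/4}\le1/n. \tag{15}
$$

Put $\lambda=K/\log n$. Then $\lambda\to0$ and $\lambda^{-K}=n^{o(1)}$. Mehler's formula,

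$$
\sum_{j\ge0}\lambda^je_j(x)^2=(1-\lambda^2)^{-1/2}e^{\lambda x^2/(1+\lambda)},
$$

gives $\sum_{j\le K}e_j(x)^2\le2\lambda^{-K}e^{\lambda x^2}$. By the Cauchy–Schwarz inequality, uniformly in $0<q\le1$,

$$
|\Pi_q(x)|\le2\lambda^{-K}e^{\lambda x^2/2}\int_{|z|>t_q}e^{\lambda z^2/2}\varphi(z)\,dz\le n^{-q+o(1)}e^{\lambda x^2/2}. \tag{16}
$$

It follows that $V_q\le n^{-q+o(1)}$.

By (15) and Chebyshev's inequality, each event (5) has conditional null probability at most $(\log n)^{-2}$. There are $2\lceil\log n\rceil$ such events. Together with the earlier bound for the maximum, this shows that the size tends to zero.

STEP 3. *Power.* As before, we may assume that $\max_i\theta_i^2\le4\log n$. Fix $r'$ with $\rho_0(\beta)<r'<\min(r\beta,1)$. Since $\theta\in\Theta(k,r)$, one of the sets $A_l$ contains at least $C^{-1}k$ indices with $\theta_i^2\ge2r'\log n$.

Put $q_*=\min(4r',1)$. By (2),

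$$
\zeta:=1-\beta-(\sqrt{q_*}-\sqrt{r'})^2>\frac{1-q_*}2\ge0.
$$

Choose a grid point $q=q_*+o(1)$. By (14), $\hat\sigma_i\le1+o(1)$ and $\sigma_i/\hat\sigma_i=1+o(1)$. The number of nonnull indices in $A_l$ with $|X_i|/\hat\sigma_i>t_q$ thus has conditional mean at least $n^{\zeta-o(1)}$. It exceeds half of its mean with probability tending to one.

Since $\theta_i^2/\hat\sigma_i^2=O(\log n)$, (16) bounds the expected sum of $|\Pi_q(X_i/\hat\sigma_i)|$ over the nonnull indices by $kn^{-q+o(1)}$. By (15), the null indices contribute $O_P(1+\sqrt{nV_q})$. These two bounds and the critical value in (5) are all at most $n^{(1-q_*)/2+o(1)}$. Hence (5) holds with probability tending to one, uniformly over the alternative. $\square$
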